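# The $\mathbb E_3$-bracket of a braided tensor category and the nilpotent cone

Claude

*Autonomous unpublished manuscript*

## Abstract

The derived endomorphisms of the unit in a braided tensor category form an $\mathbb E_3$-algebra, so the cohomology ring of the category carries a Poisson bracket of degree $-2$. For a nondegenerate braided finite tensor category in characteristic zero, we identify the second cohomology group with the space of infinitesimal tensor autoequivalences. We show that the bracket with a class is the action of the corresponding autoequivalence.

We deduce that, for the small quantum group of any simple Lie algebra, the Ginzburg–Kumar isomorphism takes the $\mathbb E_3$-bracket to the Kirillov–Kostant bracket on the nilpotent cone, up to a nonzero scalar. This confirms a prediction from three-dimensional field theory. In rank at most three we also prove that the $\mathbb E_3$-algebra is formal, and hence independent of the root of unity.

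## 1. Introduction

A finite tensor category $\mathcal C$ has a cohomology ring $H^*(\mathcal C)=\operatorname{Ext}^*_{\mathcal C}(\mathbf 1,\mathbf 1)$. Classes can be multiplied by composition or by tensor product, and the Eckmann–Hilton argument shows that the two products agree and are graded commutative. On the cochain level they assemble into an algebra over the little 2-disks operad $\mathbb E_2$.

A braiding supplies a third direction in which to multiply, and the cochains become an $\mathbb E_3$-algebra. By the work of F. Cohen [Co], the cohomology of such an algebra has a Poisson bracket of degree $-2$. The spectrum of the even cohomology of a braided category is therefore a Poisson scheme.

This structure first attracted attention in the deformation theory of Hopf algebras. R. Taillefer [Ta] identified the Gerstenhaber–Schack cohomology of a finite-dimensional Hopf algebra with the cohomology of its Drinfeld double. M. Farinati and A. Solotar [FS] constructed a bracket of degree $-1$ on it, which turned out to vanish. The $\mathbb E_3$-structures that explain this vanishing were constructed by G. Ginot and S. Yalin [GY] for bialgebras, and by C. Schweigert and L. Woike [SW] for braided finite tensor categories. These constructions are homotopical and do not come with a usable formula for the bracket of degree $-2$.

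The basic example is the category of representations of Lusztig's small quantum group $u_q(\mathfrak g)$. V. Ginzburg and S. Kumar [GK] proved that its cohomology is the ring $k[\mathcal N]$ of functions on the nilpotent cone. This ring already has a Poisson bracket, the Kirillov–Kostant bracket.

T. Creutzig, T. Dimofte, N. Garner and N. Geer [CDGG] proposed that quantum groups at roots of unity describe the line operators of certain three-dimensional field theories, whose local operators are functions on the nilpotent cone. In such theories the $\mathbb E_3$-bracket is expected to be the geometric Poisson bracket [BBBDN]. C. Negron and J. Pevtsova [NP] discuss a corresponding $\mathbb E_3$-structure and Poisson structure for the Springer resolution. To our knowledge, it has not been proved that the $\mathbb E_3$-bracket of $u_q(\mathfrak g)$ is even nonzero.

We are led to three questions.

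1. What does the $\mathbb E_3$-bracket of a braided tensor category measure?
2. Is it the Kirillov–Kostant bracket in the case of the small quantum group?
3. If so, does this Poisson algebra determine the whole $\mathbb E_3$-algebra?

### What we do

We answer the second question for every simple Lie algebra. We answer the first for nondegenerate categories when one argument of the bracket has degree two.

The main step is to move the bracket from the operad into the derived category. We show that the bracket of two classes appears in the double braiding of their mapping cones. For an infinitesimal tensor autoequivalence $D$ of $\mathcal C$, we then construct a class of degree two in the Drinfeld center. The half-braiding of its cone is given by $D$ itself. Computing one double braiding in these two ways identifies the bracket with the action of $D$.

The result has several precedents. The appearance of symmetries as moment maps for the secondary bracket is discussed in [BBBDN]. Our correspondence is an infinitesimal counterpart of the isomorphism between the Picard group and the group of braided autoequivalences, proved for nondegenerate finite categories by A. Davydov and D. Nikshych [DN]. The general relation between higher centers and derivations is due to J. Francis [Fra], and for bialgebras it is studied in [GY]. That the Poisson tensor governs the double braiding is familiar from Rozansky–Witten theory [RW].

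We answer the third question only when $\mathfrak g$ has rank at most three, where the relevant obstruction group vanishes. In higher rank it remains open.

### Overview and main results

In Section 2 we recall the $\mathbb E_3$-structure and relate its bracket to the double braiding. In Section 3 we study the space $\operatorname{Der}^\otimes(\mathcal C)$ of tensor derivations, that is, first-order deformations of the identity tensor functor. Section 4 combines the two.

**Theorem A** (Theorem 4.3). *Let $\mathcal Z$ be a nondegenerate braided finite tensor category. There is a linear isomorphism $\mu:\operatorname{Der}^\otimes(\mathcal Z)\to H^2(\mathcal Z)$ such that*
$$\{\mu(D),f\}=Df$$
*for all $D\in\operatorname{Der}^\otimes(\mathcal Z)$ and $f\in H^*(\mathcal Z)$.*

This applies to every Drinfeld center, and so to the Gerstenhaber–Schack cohomology of every finite-dimensional Hopf algebra.

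Section 5 treats the small quantum group. Here $\mathfrak g$ is a simple Lie algebra and $q$ is a root of unity of odd order $\ell$. We assume that $\ell$ is larger than the Coxeter number, prime to the determinant of the Cartan matrix, and prime to 3 in type $G_2$.

**Theorem B** (Theorem 5.1). *With its $\mathbb E_3$-bracket, $H^*(u_q(\mathfrak g),k)$ is isomorphic as a graded Poisson algebra to $k[\mathcal N]$ with the Kirillov–Kostant bracket, where linear functions have degree two.*

In Section 6 we lift this isomorphism to the cochain level. The formality of the operad $\mathbb E_3$ allows us to regard the Poisson algebra $k[\mathcal N]$ as an $\mathbb E_3$-algebra.

**Theorem C** (Theorem 6.2). *If $\mathfrak g$ has rank at most three, then $\mathbb R\operatorname{Hom}_{u_q(\mathfrak g)}(k,k)\simeq k[\mathcal N]$ as $\mathbb E_3$-algebras.*

### Conventions

The field $k$ is algebraically closed of characteristic zero, and complexes are cochain graded. Finite tensor categories are understood as in [EO]. We use throughout that $H^0(\mathcal C)=k$ and that $H^1(\mathcal C)=0$ in characteristic zero [EO].

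We write $Z(\mathcal C)$ for the Drinfeld center and $F:Z(\mathcal C)\to\mathcal C$ for the forgetful functor. Half-braidings are written $\sigma_V:X\otimes V\to V\otimes X$. A braided category is nondegenerate if its Müger center is trivial. A $\mathbb P_3$-algebra is a Poisson algebra with bracket of degree $-2$. A sign written $\pm$ depends only on the degrees involved.

## 2. The bracket operation and the double braiding

### 2.1. The endomorphisms of the unit as an $\mathbb E_3$-algebra

Let $\mathcal Z$ be a braided finite tensor category. Its tensor product is exact, so the braided structure on complexes in $\operatorname{Ind}\mathcal Z$ descends to the derived $\infty$-category $\mathcal D(\mathcal Z)$. This makes $\mathcal D(\mathcal Z)$ an $\mathbb E_2$-algebra in presentable $k$-linear $\infty$-categories.

The functor sending an associative algebra to its pointed $\infty$-category of modules is symmetric monoidal. Its right adjoint takes the endomorphisms of the base point [HA, Section 4.8.5]. By Dunn additivity [HA, Theorem 5.1.2.2], it follows that
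$$R(\mathcal Z):=\mathbb R\operatorname{Hom}_{\mathcal Z}(\mathbf 1,\mathbf 1)$$
is an $\mathbb E_3$-algebra, and that the functor $\operatorname{Mod}_{R(\mathcal Z)}\to\mathcal D(\mathcal Z)$ is $\mathbb E_2$-monoidal.

**Definition 2.1.** The **$\mathbb E_3$-bracket** on $H^*(\mathcal Z)$ is the operation $\{-,-\}$ given by the fundamental class of $\mathbb E_3(2)\simeq S^2$.

Exact braided functors preserve the bracket. Moreover, the external product gives an equivalence of $\mathbb E_3$-algebras $R(\mathcal Z)\otimes R(\mathcal Z')\simeq R(\mathcal Z\boxtimes\mathcal Z')$. Hence
$$\{f\otimes1,g\otimes g'\}=\{f,g\}\otimes g'. \tag{1}$$

### 2.2. The double braiding of two cones

For $f\in H^a(\mathcal Z)$, choose a distinguished triangle
$$\mathbf 1[a-1]\xrightarrow{\,i\,}Y_f\xrightarrow{\,p\,}\mathbf 1\xrightarrow{\,f\,}\mathbf 1[a].$$

**Proposition 2.2.** *There are constants $c_{a,b}\in k$, independent of $\mathcal Z$, such that for all $f\in H^a(\mathcal Z)$ and $g\in H^b(\mathcal Z)$ the double braiding of $Y_f\otimes Y_g$ in $D^b(\mathcal Z)$ is*
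$$\operatorname{id}+c_{a,b}\,(i\otimes i)\circ\{f,g\}\circ(p\otimes p).$$

*Proof.* Let $U$ be the free $\mathbb E_3$-algebra on classes $f$ and $g$ of degrees $a$ and $b$. Give them the weights $(1,0)$ and $(0,1)$. The given classes determine a map $U\to R(\mathcal Z)$, and thus an $\mathbb E_2$-monoidal functor from weight-graded $U$-modules to $\mathcal D(\mathcal Z)$. It suffices to prove the formula in weight-graded $U$-modules.

The algebra $U$ has no negative weights. Its cohomology in the weights $(0,0)$, $(1,0)$ and $(0,1)$ is spanned by $1$, $f$ and $g$ respectively. In weight $(1,1)$ it is spanned by $fg$ and $\{f,g\}$.

The module $Y=Y_f\otimes Y_g$ has four free cells, of four different weights. Base change along the augmentation $U\to k$ gives a map of weight zero endomorphism complexes
$$\mathbb R\operatorname{End}_U(Y)\to\mathbb R\operatorname{End}_k(k\otimes_UY)\simeq k^4.$$
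Graded vector spaces form a symmetric category, so the double braiding of $Y$ maps to the identity. Its difference from the identity therefore comes from $H^0$ of the fiber.

The cells give a finite filtration of this fiber. The first step is $U_{(1,1)}[a+b-2]$, which maps to the fiber by $h\mapsto(i\otimes i)\,h\,(p\otimes p)$. The other graded pieces are two copies each of $U_{(1,0)}[a-1]$ and $U_{(0,1)}[b-1]$, and these have no cohomology in degree zero. So $H^0$ of the fiber is spanned by the image of
$$H^{a+b-2}(U_{(1,1)})=k\cdot\{f,g\}.\qquad\square$$

We will not need the values of the constants. The nonvanishing we require follows from an example in Section 4.

## 3. Tensor derivations and the Drinfeld center

In this section $\mathcal C$ is any finite tensor category.

### 3.1. Tensor derivations

Let $\mathcal C[\varepsilon]$ be the category of objects of $\mathcal C$ with an endomorphism $\varepsilon$ of square zero. It is monoidal under
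$$X\otimes_\varepsilon X'=\operatorname{coker}(\varepsilon\otimes1-1\otimes\varepsilon),$$
with unit $\mathbf 1[\varepsilon]=\mathbf 1\otimes k[\varepsilon]$. We call $W\in\mathcal C[\varepsilon]$ **flat** if $\ker\varepsilon=\operatorname{im}\varepsilon$. A flat object is the same as an extension of $W/\varepsilon W$ by itself, and for such an object the functor $-\otimes_\varepsilon W$ is exact.

**Definition 3.1.** A **tensor derivation** $D$ of $\mathcal C$ is a $k$-linear monoidal functor $\mathcal C\to\mathcal C[\varepsilon]$, $V\mapsto V^D$, with flat values, together with a monoidal isomorphism $V^D/\varepsilon V^D\cong V$. The isomorphism classes form a vector space $\operatorname{Der}^\otimes(\mathcal C)$ under the Baer sum.

The functor $(-)^D$ is exact. It induces a map from $H^*(\mathcal C)$ to
$$\operatorname{Ext}^*_{\mathcal C[\varepsilon]}(\mathbf 1[\varepsilon],\mathbf 1[\varepsilon])=H^*(\mathcal C)[\varepsilon],$$
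which we write as $f\mapsto f+\varepsilon Df$. For a bounded complex $V$, we denote by $\delta_V:V\to V[1]$ the class of the extension $0\to V\to V^D\to V\to0$.

**Example 3.2.** Let $H$ be a finite-dimensional $\mathbb Z$-graded Hopf algebra. For an $H$-module $V$, let an element $h$ of weight $w$ act on $V^D=V[\varepsilon]$ by $(1+\varepsilon w)h$. This is a tensor derivation of $\operatorname{Rep}H$. Up to an overall sign, it multiplies a homogeneous cohomology class by its weight.

**Lemma 3.3.** *Let $f\in H^b(\mathcal C)$ with $b\ge2$.*

1. *We have $\delta_{Y_f}=\pm\, i\circ Df\circ p$.*
2. *If $h\in H^b(\mathcal C)$ and $i\circ h\circ p:Y_f\to Y_f[1]$ is zero, then $h\in kf$.*

*Proof.* (1) For a complex $W$ of flat objects, the extension $W/\varepsilon\to W\to W/\varepsilon$ is the derived tensor product of $W$ with $k\to k[\varepsilon]\to k$. Its class is thus invariant under isomorphisms in the derived category of $\mathcal C[\varepsilon]$.

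Represent $f$ and $Df$ by chain maps from a projective resolution of $\mathbf 1$. Then $Y_f^D$ is isomorphic, compatibly with $i$ and $p$, to the shifted mapping cone of $f+\varepsilon Df$. The extension class of this cone is the coefficient of $\varepsilon$ in its differential, which is $\pm\, i\circ Df\circ p$.

(2) By exactness, $hp=fs$ for some $s:Y_f\to\mathbf 1$. The composite $si$ lies in $H^{1-b}(\mathcal C)=0$, so $s=\lambda p$ with $\lambda\in k$. Then $(h-\lambda f)p=0$, so $h-\lambda f$ factors through $f$ and is a scalar multiple of it. $\square$

### 3.2. Blended extensions

We recall a notion due to A. Grothendieck [Gr]. Fix an exact sequence $0\to V\to N\to Q\to V'\to0$ in an abelian category. A **blended extension** of this sequence is a factorization $N\to M\to Q$ of the middle map for which
$$0\to N\to M\to V'\to0\qquad\text{and}\qquad0\to V\to M\to Q\to0$$
are exact. One exists if and only if the class of the sequence in $\operatorname{Ext}^2(V',V)$ vanishes. In that case, the groupoid of blended extensions is a torsor over the groupoid of extensions $W$ of $V'$ by $V$. The action and the difference are
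$$M+W=(M\times_{V'}W)/V,\qquad M'-M=(M\times_QM')/N,$$
where $V$ is embedded antidiagonally and $N$ diagonally.

A blended extension $M$ splits the complex $Y=[N\to Q]$, placed in degrees $-1$ and $0$. It provides a section and a retraction
$$s_M:V'\simeq[N\to M]\to Y,\qquad r_M:Y\to[M\to Q]\simeq V[1].$$
The cone of $r_{M'}\circ s_M$ is the complex $N\to M\oplus M'\to Q$, whose only cohomology object is $M'-M$. Therefore
$$r_{M'}\circ s_M=\pm[M'-M]\in\operatorname{Ext}^1(V',V). \tag{2}$$

Now let $B$ be a blended extension of a sequence $0\to\mathbf 1\to N\to Q\to\mathbf 1\to0$ in $\mathcal C$. We make it an object of $\mathcal C[\varepsilon]$ by letting $\varepsilon$ be the composite $B\to\mathbf 1\to B$. Let $W$ be an extension of $V$ by itself. The natural map $B\otimes W\to(B\otimes V)\times_VW$ descends to a morphism of blended extensions, which is an isomorphism by the five lemma:
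$$B\otimes_\varepsilon W\cong(B\otimes V)+W. \tag{3}$$

### 3.3. The central class of a derivation

Let $D$ be a tensor derivation. A **$D$-twisted object** is an object $X\in\mathcal C[\varepsilon]$ with natural $\varepsilon$-linear isomorphisms
$$\sigma_V:X\otimes_\varepsilon V^D\to V\otimes X$$
satisfying $\sigma_{V\otimes V'}=(1\otimes\sigma_{V'})(\sigma_V\otimes1)$. Both sides are exact in $X$, so the $D$-twisted objects form an abelian category. Those killed by $\varepsilon$ are exactly the objects of $Z(\mathcal C)$.

We call a $D$-twisted object $B$ **pointed** if it comes with an epimorphism $\pi:B\to\mathbf 1$ of twisted objects such that $\varepsilon$ is the composite of $\pi$ with a monomorphism $\mathbf 1\to B$. Then $N=\ker\pi$ and $Q=B/\varepsilon B$ lie in $Z(\mathcal C)$. They form an exact sequence
$$0\to\mathbf 1\to N\to Q\to\mathbf 1\to0 \tag{4}$$
in $Z(\mathcal C)$, and $B$ is a blended extension of its image in $\mathcal C$.

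**Proposition 3.4.** *Every tensor derivation $D$ admits a pointed twisted object, and the class $\zeta(D)$ of (4) depends only on $D$. This defines a linear isomorphism*
$$\zeta:\operatorname{Der}^\otimes(\mathcal C)\xrightarrow{\ \cong\ }\ker\bigl(F:H^2(Z(\mathcal C))\to H^2(\mathcal C)\bigr).$$

*Proof. Existence.* The left adjoint $L$ of $F$ satisfies $L(\mathbf 1)=\int^VV^*\otimes V$, see [DS]. Put
$$X=\int^VV^*\otimes V^D.$$
The formula for the half-braiding of $L(\mathbf 1)$ applies to any pair of monoidal functors. Explicitly, duality gives isomorphisms
$$X\otimes_\varepsilon T^D\cong\int^VV^*\otimes(V\otimes T)^D\cong T\otimes X$$
for $T\in\mathcal C$, and these make $X$ a $D$-twisted object.

By [FSS], the assignment $\Phi\mapsto\int^VV\boxtimes\Phi(V)$ is an equivalence from the left exact endofunctors of $\mathcal C$ to $\mathcal C^{\mathrm{op}}\boxtimes\mathcal C$. Apply it to the sequence $0\to\operatorname{id}\to(-)^D\to\operatorname{id}\to0$, and then apply the exact functor $V\boxtimes T\mapsto V^*\otimes T$. This shows that $X$ is flat with $X/\varepsilon X=L(\mathbf 1)$.

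The counit $L(\mathbf 1)\to\mathbf 1$ gives an epimorphism $X\to\mathbf 1$ of twisted objects. Let $X'$ be its kernel. Since $\ker\varepsilon=\varepsilon X\subseteq X'$, the map $\varepsilon:X/X'\to X/\varepsilon X'$ is a monomorphism. So $B=X/\varepsilon X'$ is pointed.

*Independence.* If $B$ and $B'$ are pointed, then so is $B\times_{\mathbf 1}B'$. Its two projections induce morphisms of the sequences (4) that are the identity at both ends. Hence $\zeta(D)$ is well defined. It lies in $\ker F$ because (4) has a blended extension in $\mathcal C$.

*The inverse map.* Fix an epimorphism $Q\to\mathbf 1$ in $Z(\mathcal C)$ with $Q$ projective. A class in $\ker F$ is represented by a sequence (4) with this $Q$, unique up to isomorphism. The sequence has a blended extension $B$ in $\mathcal C$, which is also unique up to isomorphism because $H^1(\mathcal C)=0$.

The half-braidings of $N$ and $Q$ make $B\otimes V$ and $V\otimes B$ into blended extensions of the same sequence. Define
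$$V^D:=(V\otimes B)-(B\otimes V). \tag{5}$$
This is functorial in $V$. By (3), it comes with an isomorphism of blended extensions $\sigma_V:B\otimes_\varepsilon V^D\to V\otimes B$, and the pair $(V^D,\sigma_V)$ is unique up to unique isomorphism.

The object $V^D\otimes_\varepsilon V'^D$ together with $(1\otimes\sigma_{V'})(\sigma_V\otimes1)$ is such a pair for $V\otimes V'$. This gives a natural isomorphism $V^D\otimes_\varepsilon V'^D\cong(V\otimes V')^D$, which is associative and unital by uniqueness. So $D$ is the unique tensor derivation for which $B$ is a pointed twisted object inducing the given half-braidings on $N$ and $Q$. In particular, $\zeta$ is surjective.

Conversely, let $B'$ be a pointed twisted object for some $D'$. Lift $Q\to\mathbf 1$ to $Q'=B'/\varepsilon B'$. Then $B'\times_{Q'}Q$ is a pointed $D'$-twisted object whose reduction modulo $\varepsilon$ is $Q$. By the uniqueness just proved, $D'$ is the derivation constructed from $\zeta(D')$. So $\zeta$ is injective.

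Finally, (5) is the cohomology of the complex
$$N\otimes V\to(B\otimes V)\oplus(V\otimes B)\to Q\otimes V.$$
This construction, with its monoidal structure, is additive in the diagram $N\to B\to Q$. It commutes with pushout and pullback at the two ends of (4) along maps between direct sums of copies of $\mathbf 1$. It therefore respects Baer sums and scalar multiples. $\square$

**Corollary 3.5.** *Let $\zeta=\zeta(D)$. There is a splitting $F(Y_\zeta)\cong\mathbf 1[1]\oplus\mathbf 1$, compatible with $i$ and $p$, with the following property. For every $V\in D^b(\mathcal C)$, the half-braiding of $Y_\zeta$ with $V$ is the automorphism*
$$\begin{pmatrix}1&\pm\delta_V\\0&1\end{pmatrix}$$
*of $V[1]\oplus V$.*

*Proof.* Take $Y_\zeta=[N\to Q]$, split by $s_B$ and $r_B$. The matrix is unitriangular because $i$ and $p$ are morphisms in $D^b(Z(\mathcal C))$. Its remaining entry is $r_{V\otimes B}\circ s_{B\otimes V}$.

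Apply (2) and (5) in the abelian category of additive endofunctors of $\mathcal C$, and then evaluate on the complex $V$. This identifies the entry with $\pm\delta_V$. $\square$

## 4. Tensor derivations as Hamiltonian derivations

**Lemma 4.1.** *For each $b\ge2$ there is a constant $\kappa_b\in k$ such that*
$$\kappa_b\,F\{\zeta(D),\varphi\}=D(F\varphi)$$
*for every finite tensor category $\mathcal C$, every $D\in\operatorname{Der}^\otimes(\mathcal C)$ and every $\varphi\in H^b(Z(\mathcal C))$.*

*Proof.* Write $\zeta=\zeta(D)$, $f=F\varphi$ and $V=F(Y_\varphi)=Y_f$. The image under $F$ of the double braiding of $Y_\zeta\otimes Y_\varphi$ is a composite
$$F(Y_\zeta)\otimes V\to V\otimes F(Y_\zeta)\to F(Y_\zeta)\otimes V.$$
The first map is described in Corollary 3.5. The second is the half-braiding of $Y_\varphi$, which is natural on $D^b(\mathcal C)$. It is therefore the identity matrix with respect to the splitting of $F(Y_\zeta)$. So the off-diagonal entry of the composite is $\pm\delta_V$, which equals $\pm\, i\circ Df\circ p$ by Lemma 3.3(1).

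By Proposition 2.2, the same entry is $\pm c_{2,b}\; i\circ F\{\zeta,\varphi\}\circ p$. Put $\kappa_b=\pm c_{2,b}$, with the appropriate sign, and
$$h=\kappa_bF\{\zeta,\varphi\}-Df.$$
Lemma 3.3(2) gives $h\in kf$.

To remove this ambiguity, apply what we have just proved to $\mathcal C\boxtimes\mathcal C$, with the central classes $\zeta\otimes1$ and $\varphi\otimes1+1\otimes\varphi$. By (5), the derivation with class $\zeta\otimes1$ sends $T\boxtimes T'$ to $T^D\boxtimes T'$. It thus acts on cohomology as $D\otimes1$. Using (1), we obtain
$$h\otimes1=\lambda(f\otimes1+1\otimes f)$$
for some $\lambda\in k$. The component in $1\otimes H^b(\mathcal C)$ shows that $\lambda f=0$. Hence $h=0$. $\square$

**Proposition 4.2.** *The constant $\kappa=\kappa_2$ is nonzero, and*
$$\kappa\,F\{\zeta(D),\varphi\}=D(F\varphi)$$
*for all $\mathcal C$, all $D$ and all $\varphi\in H^*(Z(\mathcal C))$.*

*Proof.* Let $\mathcal C_0$ be the category of modules over Sweedler's Hopf algebra $k[x]/(x^2)\rtimes\mathbb Z/2$. Give $x$ weight one, and let $D_0$ be the derivation of Example 3.2. Then $H^*(\mathcal C_0)=k[y]$ with $y$ of degree two, and $D_0y=\pm2y$. Since $\mathcal C_0$ is braided, $F$ has a section, so $y=F\tilde y$ for a central class $\tilde y$. Lemma 4.1 gives
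$$\kappa_2F\{\zeta(D_0),\tilde y\}=D_0y\ne0. \tag{6}$$
In particular $\kappa\ne0$.

Now let $\varphi$ have degree $b$. If $b\le1$, or if $F$ vanishes on $H^b(Z(\mathcal C))$, then both sides of the claimed formula are zero. Otherwise, choose $\psi\in H^b(Z(\mathcal C))$ with $F\psi\ne0$. Apply Lemma 4.1 to $\mathcal C\boxtimes\mathcal C_0$, with the classes $1\otimes\zeta(D_0)$ and $\psi\otimes\tilde y$. This gives
$$\kappa_{b+2}\,F\psi\otimes F\{\zeta(D_0),\tilde y\}=F\psi\otimes D_0y,$$
so $\kappa_{b+2}=\kappa$ by (6). A second application, with the classes $\zeta(D)\otimes1$ and $\varphi\otimes\tilde y$, gives
$$\kappa\,F\{\zeta(D),\varphi\}\otimes y=D(F\varphi)\otimes y.\qquad\square$$

**Theorem 4.3.** *Let $\mathcal Z$ be a nondegenerate braided finite tensor category. There is a linear isomorphism $\mu:\operatorname{Der}^\otimes(\mathcal Z)\to H^2(\mathcal Z)$ with $\{\mu(D),f\}=Df$ for all $f\in H^*(\mathcal Z)$.*

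*Proof.* By a theorem of K. Shimizu [Sh], nondegeneracy implies that the canonical braided functor $\mathcal Z\boxtimes\mathcal Z^{\mathrm{rev}}\to Z(\mathcal Z)$ is an equivalence. Under this equivalence $F$ is the tensor product functor. On cohomology, it is the multiplication map $H^*(\mathcal Z)\otimes H^*(\mathcal Z)\to H^*(\mathcal Z)$.

Since $H^1(\mathcal Z)=0$, the kernel in degree two consists of the classes $z\otimes1-1\otimes z$ with $z\in H^2(\mathcal Z)$. Write $\zeta(D)=z\otimes1-1\otimes z$ and put $\mu(D)=\kappa z$. Then $\mu$ is a linear isomorphism by Proposition 3.4. By (1) and Proposition 4.2,
$$\{\mu(D),f\}=\kappa\,F\{\zeta(D),f\otimes1\}=Df.\qquad\square$$

Proposition 4.2 also gives a general nonvanishing result. A finite tensor category is said to have **finitely generated cohomology** if its cohomology ring is finitely generated and each $\operatorname{Ext}^*(\mathbf 1,X)$ is a finite module over it.

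**Corollary 4.4.** *Let $H=\bigoplus_{n\ge0}H_n$ be a finite-dimensional graded Hopf algebra with $H_0$ semisimple and $H\ne H_0$. If $Z(\operatorname{Rep}H)$ has finitely generated cohomology, then its $\mathbb E_3$-bracket is nonzero.*

*Proof.* Put $\mathcal C=\operatorname{Rep}H$. The functor $F$ has an exact right adjoint, so each $\operatorname{Ext}^*_{\mathcal C}(\mathbf 1,V)$ is a finite module over $H^*(Z(\mathcal C))$.

Suppose that $F$ vanished in all positive degrees. These modules would then be finite-dimensional, so $\mathbf 1$ would have finite projective dimension. Since $H$ is self-injective, $\mathbf 1$ would be projective and $H$ would be semisimple, which it is not.

Hence $F\varphi\neq0$ for some $\varphi$ of positive degree. As $H_0$ is semisimple, $H^{>0}(\mathcal C)$ has no component of weight zero. So $D(F\varphi)\ne0$ for the derivation $D$ of Example 3.2, and $\{\zeta(D),\varphi\}\neq0$ by Proposition 4.2. $\square$

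## 5. Recovering the Kirillov–Kostant bracket

Let $\mathfrak g$ and $q$ be as in the introduction. Let $G$ be the simply connected group with Lie algebra $\mathfrak g$, and put $\mathcal Z_q=\operatorname{Rep}u_q(\mathfrak g)$ with its standard braiding.

We view the nilpotent cone $\mathcal N$ inside $\mathfrak g^*$. By Kostant's theorem [Ko],
$$k[\mathcal N]=\operatorname{Sym}(\mathfrak g[-2])/(c_1,\dots,c_r),$$
where the basic invariant polynomials $c_j$, of polynomial degrees $d_j\ge2$, form a regular sequence. The Kirillov–Kostant bracket is the extension of the Lie bracket of $\mathfrak g$ by the Leibniz rule.

We use three known facts.

- The braided category $\mathcal Z_q$ is nondegenerate; see [DEN].
- There is an isomorphism of graded $G$-algebras $H^*(\mathcal Z_q)\cong k[\mathcal N]$. For the grading of $u_q(\mathfrak g)$ by the root lattice, the root space $\mathfrak g_\alpha\subset H^2(\mathcal Z_q)$ has weight $\ell\alpha$ [GK].
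- The category $\mathcal Z_q$ is the de-equivariantization of the representations of Lusztig's quantum group by $\operatorname{Rep}G$. Consequently $G$ acts on $\mathcal Z_q$ by braided autoequivalences, and this induces the above action on cohomology [AG, DEN].

**Theorem 5.1.** *Under the Ginzburg–Kumar isomorphism, the $\mathbb E_3$-bracket on $H^*(\mathcal Z_q)$ is a nonzero scalar multiple of the Kirillov–Kostant bracket. After rescaling the generators, $H^*(\mathcal Z_q)\cong k[\mathcal N]$ as graded Poisson algebras with $G$-action.*

*Proof.* The bracket restricts to a map $\Lambda^2\mathfrak g\to\mathfrak g$ on $H^2(\mathcal Z_q)=\mathfrak g$. This map is $G$-equivariant because $G$ acts by braided autoequivalences. The adjoint representation occurs exactly once in $\Lambda^2\mathfrak g$. Hence there is $\lambda\in k$ with
$$\{x,x'\}=\lambda[x,x']\qquad\text{for all }x,x'\in\mathfrak g.$$

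Grade the Hopf algebra $u_q(\mathfrak g)$ by height, so that the generators $E_j$, $K_j$ and $F_j$ have weights $1$, $0$ and $-1$. Let $D$ be the corresponding tensor derivation. For a simple root $\alpha$ and a nonzero $x\in\mathfrak g_\alpha$, Theorem 4.3 gives
$$\{\mu(D),x\}=Dx=\pm\ell x\ne0.$$
Thus $\lambda\ne0$.

The algebra $k[\mathcal N]$ is generated by $\mathfrak g$, so the first claim follows from the Leibniz rule. The elements $x/\lambda$ satisfy $\{x/\lambda,x'/\lambda\}=[x,x']/\lambda$, which proves the second. $\square$

**Corollary 5.2.** *The symplectic leaves of $\operatorname{Spec}H^*(\mathcal Z_q)$ are the nilpotent orbits. The $\mathbb E_3$-structure on $R(\mathcal Z_q)$ does not extend to an $\mathbb E_4$-structure.*

*Proof.* The leaves of the Kirillov–Kostant bracket are the coadjoint orbits. For the second claim, the map $\mathbb E_3(2)\to\mathbb E_4(2)$ is the inclusion $S^2\subset S^3$, which is null-homotopic. So the $\mathbb E_3$-bracket of any $\mathbb E_4$-algebra is zero. $\square$

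## 6. Formality in rank at most three

Fix an equivalence of dg operads $C_*(\mathbb E_3;k)\simeq\mathbb P_3$ that induces the identity on homology [LV]. We use it to regard $R(\mathcal Z_q)$ as a dg $\mathbb P_3$-algebra. By Theorem 5.1, its cohomology is the $\mathbb P_3$-algebra $k[\mathcal N]$.

Let $w_0$ be the longest element of the Weyl group. The diagram automorphism $-w_0$ defines an action of $\Gamma=\mathbb Z/2$ on the quasitriangular Hopf algebra $u_q(\mathfrak g)$, and hence on $R(\mathcal Z_q)$. Since $k$ has characteristic zero, we may choose a model on which this action is strict.

The generator of $\Gamma$ acts on $H^2(\mathcal Z_q)=\mathfrak g$ by a Lie algebra automorphism, because it preserves the $\mathbb E_3$-bracket. It permutes the weight spaces according to $-w_0$, so it acts on the Cartan subalgebra by $-w_0$. It therefore multiplies $c_j$ by $(-1)^{d_j}$.

Recall that the Lie algebra cohomology $H^*(\mathfrak g)$ is an exterior algebra on primitive classes $\eta_j$ of degree $2d_j-1$, which correspond to the $c_j$ under transgression. The generator of $\Gamma$ thus also multiplies $\eta_j$ by $(-1)^{d_j}$.

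### 6.1. The deformation complex of the nilpotent cone

For a dg $\mathbb P_3$-algebra $A$, let $\operatorname{Def}(A)$ be the complex of derived derivations of the underlying non-unital $\mathbb P_3$-algebra. It is invariant under quasi-isomorphisms.

Suppose that $A$ is finitely generated and semifree as a commutative dg algebra. Its shifted polyvector fields are
$$\operatorname{Pol}(A)=\prod_{n\ge0}\operatorname{Hom}_A\bigl(\operatorname{Sym}^n_A(\Omega_A[3]),A\bigr),$$
with the sum of the internal differential and the Poisson differential. There is a natural quasi-isomorphism
$$\operatorname{Pol}^{\ge1}(A)[3]\to\operatorname{Def}(A), \tag{7}$$
where the superscript refers to $n$; see [Fre] and [CW]. Indeed, the Koszul model of $\operatorname{Def}(A)$ has a complete filtration by the number of Harrison factors. On the graded pieces, (7) is the comparison between Kähler differentials and the Harrison complex of a semifree algebra.

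**Lemma 6.1.** *If $r\le3$, then $H^1(\operatorname{Def}(k[\mathcal N]))^\Gamma=0$.*

*Proof.* Consider the Koszul complex
$$A=\operatorname{Sym}(\mathfrak g[-2])\otimes\Lambda(e_1,\dots,e_r),\qquad|e_j|=2d_j-1,\quad de_j=c_j.$$
The $c_j$ are Poisson central. So $A$ becomes a dg $\mathbb P_3$-algebra if we declare the $e_j$ to be Poisson central as well. Let $\Gamma$ act on $e_j$ by $(-1)^{d_j}$. Then $A\to k[\mathcal N]$ is an equivariant quasi-isomorphism of $\mathbb P_3$-algebras.

By (7), we have $H^1(\operatorname{Def}(A))=H^4(\operatorname{Pol}^{\ge1}(A))$. This group injects into $H^4(\operatorname{Pol}(A))$, because $H^3(A)=0$. It therefore suffices to show that $H^4(\operatorname{Pol}(A))^\Gamma=0$.

As a graded algebra,
$$\operatorname{Pol}(A)=\bigl(A\otimes\operatorname{Sym}(\mathfrak g^*[-1])\bigr)[[\gamma_1,\dots,\gamma_r]],$$
where $\gamma_j$ is dual to $e_j$ and has degree $4-2d_j\le0$. Filter this complex by the order in the $\gamma_j$. The filtration is complete, and the associated graded complex is $C^*(\mathfrak g,A)[\gamma_1,\dots,\gamma_r]$, where $C^*(\mathfrak g,A)$ is the Chevalley–Eilenberg complex.

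The complex $A$ consists of finite-dimensional $\mathfrak g$-modules, and $k[\mathcal N]^{\mathfrak g}=k$. So $C^*(\mathfrak g,A)$ has cohomology $H^*(\mathfrak g)$. The cohomology of the associated graded complex thus has a basis of monomials
$$\prod_{j\in I}\eta_j\cdot\prod_{j=1}^r\gamma_j^{a_j},\qquad I\subseteq\{1,\dots,r\},\quad a_j\ge0.$$

Put $s=\sum_{j\in I}d_j-\sum_ja_jd_j$. The generator of $\Gamma$ multiplies this monomial by $(-1)^s$, and the degree of the monomial is
$$2s-|I|+4\sum_ja_j.$$
If the monomial is invariant and has degree four, then $s$ is even, so $|I|$ is divisible by four. Since $r\le3$, this forces $I=\emptyset$. But then the degree is at most zero, a contradiction.

Hence the invariant part of the associated graded complex has no cohomology in degree four. By completeness, the same holds for $\operatorname{Pol}(A)^\Gamma$. $\square$

### 6.2. The formality theorem

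**Theorem 6.2.** *If $\mathfrak g$ has rank at most three, then $R(\mathcal Z_q)\simeq k[\mathcal N]$ as $\mathbb E_3$-algebras.*

*Proof.* We use the usual obstruction argument, as in [Hi], in a $\Gamma$-equivariant form. We first forget the unit.

Homotopy transfer along an equivariant contraction gives an invariant minimal homotopy $\mathbb P_3$-structure $m_2+m_3+\cdots$ on $k[\mathcal N]$, equivalent to $R(\mathcal Z_q)$. Here $m_n$ collects the operations of arity $n$. By Theorem 5.1, the term $m_2$ consists of the product and the Kirillov–Kostant bracket.

Let $n\ge3$ be minimal with $m_n\ne0$. Then $m_n$ is an invariant cocycle of degree one in $\operatorname{Def}(k[\mathcal N])$. By Lemma 6.1, it is the coboundary of an invariant cochain of degree zero. The differential raises arity by one, so we may take this cochain to have arity $n-1$. The corresponding gauge transformation removes $m_n$ and leaves the operations of lower arity unchanged.

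The composite of these gauge transformations stabilizes in each arity. It gives an equivalence $R(\mathcal Z_q)\simeq k[\mathcal N]$ of non-unital algebras. Finally, unital $\mathbb E_3$-algebras that are equivalent as non-unital algebras are also equivalent as unital algebras [HA, Section 5.4.4]. $\square$

**Corollary 6.3.** *If $\mathfrak g$ has rank at most three, then the thick subcategory of $\mathcal D(\mathcal Z_q)$ generated by the trivial module is equivalent, as an $\mathbb E_2$-monoidal $\infty$-category, to the perfect modules over the $\mathbb E_3$-algebra $k[\mathcal N]$. In particular, it does not depend on $q$.*

*Proof.* The $\mathbb E_2$-monoidal functor $\operatorname{Mod}_{R(\mathcal Z_q)}\to\mathcal D(\mathcal Z_q)$ is fully faithful on perfect modules, and it maps them onto this thick subcategory. Now apply Theorem 6.2. $\square$
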